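\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\val}{\operatorname{val}}
\let\geq\geqslant
\let\leq\leqslant
\let\der\partial

\begin{document}

\title[The Selberg integral in characteristic $p$]
{The Selberg integral in characteristic $p$\\ beyond the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

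\begin{abstract}
We prove a Selberg integral formula in a field of odd characteristic $p$, in which the
exponents $a,b,c$ are arbitrary elements of the field, not all in $\F_p$. The integral is the
characteristic $p$ hypergeometric integral attached to a solution of the Bethe ansatz equations.
The formula holds in every dimension $n$ and for every solution, isolated or not.
For $n\geq p$ it contains a factor that has no classical counterpart.
The $\F_p$-Selberg integral formula of Rim\'anyi and Varchenko is a limiting case.
\end{abstract}

\maketitle

{\leftskip3pc \rightskip\leftskip \parindent0pt \Small
{\it Key words\/}: Selberg integral, $\F_p$-integral, Bethe ansatz equations, $p$-curvature,
Anderson recursion, Aomoto recursion

\smallskip
{\it 2020 Mathematics Subject Classification\/}: 13A35 (33C60, 33C70)
\par}

{\small\tableofcontents\par}

\section{Introduction}

The integral formula
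\begin{multline}\label{clS}
\int_{[0,1]^n}\prod_{1\leq i<j\leq n}|x_i-x_j|^{2c}\prod_{i=1}^n x_i^a(1-x_i)^b\,dx\\
=\prod_{j=1}^n\frac{(jc)!}{c!}\,\frac{(a+(j-1)c)!\,(b+(j-1)c)!}{(a+b+(n+j-2)c+1)!}\,,
\end{multline}
where $z!=\Gamma(z+1)$, was published by Selberg in 1944 \cite{Se}.
Its history and its many relatives are described in \cite{AAR,FW}. Among the relatives are
the formulas of Anderson and Evans \cite{An1,Ev} for character sums over finite fields,
whose values are complex numbers.

Rim\'anyi and Varchenko found a version with values in $\F_p$, for an odd prime $p$.
Their theorem \cite[Theorem 4.1]{RV1} says that the coefficient of $x_1^{p-1}\cdots x_n^{p-1}$ in
\begin{equation}\label{Phi}
\Phi_n(x;a,b,c)=\prod_{1\leq i<j\leq n}(x_i-x_j)^{2c}\prod_{i=1}^n x_i^a(1-x_i)^b
\end{equation}
is equal in $\F_p$ to
\begin{equation}\label{Pn}
P_n(a,b,c)=(-1)^n\prod_{j=1}^n\frac{(jc)!}{c!}\,
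\frac{(a+(j-1)c)!\,(b+(j-1)c)!}{(a+b+(n+j-2)c+1-p)!}\,,
\end{equation}
provided that $a,b,c$ are nonnegative integers and
\begin{equation}\label{ineq}
p-1\leq a+b+(n-1)c,\qquad a+b+(2n-2)c<2p-1 .
\end{equation}
A formula of type $A_n$ was proved in \cite{RV2}. For $n=2$ and $0<a,b,c<p$, the coefficients of all monomials
$x_1^{l_1p-1}x_2^{l_2p-1}$ were evaluated in \cite{V2}. In all these results the exponents
are integers, whereas the exponents in \eqref{clS} are continuous parameters.

In this paper we let $a,b,c$ be arbitrary elements of a field $\K$ of characteristic $p$, not all in $\F_p$.
The integrals that we evaluate come from the KZ equations. The function \eqref{Phi} is the master function
of the $\mathfrak{sl}_2$ KZ equations with two marked points. For exponents in $\F_p$, coefficients of master polynomials
give solutions of the KZ equations modulo $p$, see \cite{SV}. For exponents in $\K$, Tarasov and Varchenko
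\cite{TV} recently defined hypergeometric integrals that give eigenvectors of the $p$-curvature operators
of the KZ connection. The role of a cycle is played by a solution $t\in\K^n$ of the Bethe ansatz equations.

We extend the factorial to non-integer arguments by an explicit product of linear factors, and prove that
\begin{equation}\label{intro}
\int_{[t]}\Phi_n(x;a,b,c)\,dx=
\begin{cases}
P_n(a,b,c), & c\in\F_p,\\[3pt]
(1-c^{\,p-1})^{-\ip{n/p}}\,P_n(a,b,c), & c\notin\F_p,
\end{cases}
\end{equation}
for every $n$ and every solution $t$. The precise statement, together with an analog of Aomoto's formula, is
Theorem \ref{main}. There is no analog of the inequalities \eqref{ineq} and no genericity assumption.
The theorem of Rim\'anyi and Varchenko is recovered when the exponents tend to integers.
We do not treat integer triples $(a,b,c)$ outside the range \eqref{ineq}.

For $n<p$ the proof adapts the change of variables in Anderson's proof of \eqref{clS}, see \cite{An2}.
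That argument breaks down for $n\geq p$. In this case, for $c\notin\F_p$, the solutions $t$ exist only for resonant
exponents and form families of dimension at least $2\ip{n/p}$. We show that the integral is constant on such a
family, and compute it in a limit in which $p$ of the coordinates of $t$ collide. Each collision contributes
one factor $(1-c^{\,p-1})^{-1}$ to \eqref{intro}.

\smallskip
Section \ref{sec2} introduces exponents and factorials. Section \ref{sec3} contains the definition of the
integral, the change of variables formula and the gamma integral. The main theorem is stated in Section \ref{sec4}, and
is proved there for $n<p$ and for $c\in\F_p$. The remaining case is proved in Section \ref{sec5}.
In Section \ref{sec6} we pass to the limit of integer exponents.

\section{Preliminary remarks}\label{sec2}

Throughout, $p$ is an odd prime and $\K$ is a field of characteristic $p$. Without loss of generality $\K$ is
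algebraically closed. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $e_k$ denotes the $k$-th elementary symmetric polynomial.

\subsection{Exponents}
To treat integers and elements of $\K$ together, we call an element of the additive group $\Z\oplus\K$
an {\it exponent}. The two components of an exponent $z$ are its {\it integer part} $\ip z\in\Z$ and its
{\it fractional part} $\{z\}\in\K$. Exponents with $\{z\}=0$ are identified with integers.
When an exponent $z$ is used as a scalar, it stands for its image $\ip z+\{z\}$ in $\K$. Put
\[
\bar z=z-z^{1/p}=\{z\}-\{z\}^{1/p}\in\K .
\]
The map $z\mapsto\bar z$ is additive, $\bar z^{\,p}=z^p-z$, and $\bar z=0$ if and only if $\{z\}\in\F_p$.

A triple of exponents $(a,b,c)$ is called {\it reduced} if
\begin{enumerate}
\item[(i)] the $\F_p$-span of $\{a\},\{b\},\{c\}$ meets $\F_p$ only in $0$;
\item[(ii)] $0\leq\ip a,\ip b,\ip c<p$, and $\ip c=0$ if $\{c\}\neq0$.
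\end{enumerate}
Every triple in $\K^3$ is the image of a reduced triple. Indeed, choose an $\F_p$-linear complement $L$ of $\F_p$
in $\K$, containing $c$ if $c\notin\F_p$, and decompose $a,b,c$ according to $\K=\F_p\oplus L$.

\subsection{Factorials}
Let $(y)_r=y(y+1)\cdots(y+r-1)$ for $r\geq0$ and $(y)_r=1/(y+r)_{-r}$ for $r<0$. For an exponent $z$ define
\begin{equation}\label{fact}
z!=\big(1+\{z\}\big)_{\ip z}\ \prod_{j=1}^{p-1}\Big(1-\frac{\{z\}^{1/p}}{j}\Big)^{-j}.
\end{equation}
For fixed $\ip z$ this is a rational function of $\{z\}^{1/p}$. If $z$ is a nonnegative integer, then $z!$ is the usual
factorial modulo $p$. If $z$ is a negative integer, then $1/z!=0$. If $\bar z\neq0$, then $z!\in\K^\times$ and
\begin{equation}\label{shift}
z!=z\,(z-1)!\,,\qquad z!=\bar z^{\,p}\,(z-p)!\,.
\end{equation}

\begin{lem}\label{lem period}
Let $\ip c=0$, $\bar c\neq0$, and $\theta=1-c^{\,p-1}$. For an integer $0\leq r<p$ we have
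\[
\prod_{i=0}^{p-1}(r+ic)!=r!\;\theta^{\,r-(p-1)/2}.
\]
\end{lem}

\begin{proof}
The term $i=0$ is $r!$. For the other terms use $\prod_{i=1}^{p-1}(1-iy)=1-y^{p-1}$.
The Pochhammer symbols in \eqref{fact} contribute $\theta^r$, and the remaining factors
contribute $\prod_{j=1}^{p-1}(\theta^{1/p})^{-j}=\theta^{-(p-1)/2}$.
\end{proof}

\subsection{A Laguerre polynomial}
Since $k!\,(p-1-k)!=(-1)^{k+1}$ in $\F_p$, the Laguerre polynomial of degree $p-1$ reduces modulo $p$ to
\[
L^{(\alpha)}_{p-1}(X)=-\sum_{k=0}^{p-1}(\alpha-1)(\alpha-2)\cdots(\alpha-k)\,X^{p-1-k}.
\]

\begin{lem}[Avitabile and Mattarei, {\cite[Lemma 2.1]{AM}}]\label{lem AM}
In $\F_p[s]$ we have
\[
L^{(s^p)}_{p-1}(s^p-s)=\prod_{i=1}^{p-1}(1+s/i)^i .
\]
\end{lem}

\section{Integrals in characteristic $p$}\label{sec3}

\subsection{Definition}
For $t\in\K^n$ let
\[
\cO_t=\K[x_1,\dots,x_n]\big/\big((x_1-t_1)^p,\dots,(x_n-t_n)^p\big).
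\]
The derivations $\der_i=\der/\der x_i$ act on $\cO_t$, and every rational function regular at $t$ has an image in $\cO_t$.
For $G\in\cO_t$ denote by $\int_{[t]}G\,dx$ the coefficient of $\prod_i(x_i-t_i)^{p-1}$ in $G$. We have the Stokes formula
$\int_{[t]}\der_iG\,dx=0$. The integral of a product of functions of separate variables is the product of their integrals.

By Lucas' theorem, $\int_{[t]}x^Ndx=0$ unless $N\equiv-1\pmod p$. Hence for a polynomial $G$ of degree at most $2p-2$ in each
variable the integral does not depend on $t$ and equals the coefficient of $x_1^{p-1}\cdots x_n^{p-1}$.
This is the $\F_p$-integral over the cycle $[1,\dots,1]_p$ of \cite{RV1}. For example, by \cite[Theorem 3.3]{RV1},
\begin{equation}\label{beta}
\int_{[t]}x^a(1-x)^b\,dx=-\frac{a!\,b!}{(a+b+1-p)!}\qquad\text{for integers }0\leq a,b<p .
\end{equation}

An {\it integrand} at $t$ is a formal product $\Phi=\exp(h)\prod_jf_j^{z_j}$, where the $z_j$ are exponents, $h$ and the $f_j$ are
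rational functions regular at $t$, and $f_j(t)\neq0$ unless $z_j$ is a nonnegative integer. Put
\[
\omega=\sum_i\omega_i\,dx_i=dh+\sum_j\{z_j\}\frac{df_j}{f_j}\,,\qquad
\bar\omega=\sum_i\bar\omega_i\,dx_i=dh+\sum_j\bar z_j\frac{df_j}{f_j}\,,
\]
and $\nabla_i=\der_i+\omega_i$. Both forms are regular at $t$. We say that $t$ is a {\it critical point} of $\Phi$ if
$\bar\omega$ vanishes at $t$. The next lemma is a special case of Cartier's theorem, see \cite{Ka}.

\begin{lem}\label{lem E}
If $t$ is a critical point, then there is a unique $E\in\cO_t$ such that $dE=E\omega$ and $E(t)=1$. For $G\in\cO_t$ we have
\begin{equation}\label{nabla}
\int_{[t]}EG\,dx=(-1)^n\big(\nabla_1^{p-1}\cdots\nabla_n^{p-1}G\big)(t).
\end{equation}
\end{lem}

\begin{proof}
The operators $\nabla_i$ commute. The standard identities $\nabla_i^p=\omega_i^p+\der_i^{p-1}\omega_i$ and
$\der_i^{p-1}(\der_if/f)=-(\der_if/f)^p$ give $\nabla_i^p=\bar\omega_i^{\,p}$, which is zero in $\cO_t$. Define
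\[
T(G)=\sum_{k\in\{0,\dots,p-1\}^n}(\nabla^kG)(t)\,\frac{(x-t)^k}{k!}\,,\qquad E=T(1).
\]
Then $T(G)=EG$ by the Leibniz rule, and $\der_iT(G)=T(\nabla_iG)$ because $\nabla_i^p=0$.
This gives $dE=E\omega$ and \eqref{nabla}. The ratio of two such elements $E$ is killed by all $\der_i$, hence equals $1$.
\end{proof}

At a critical point we identify $\Phi$ with the element $E\prod_jf_j^{\ip{z_j}}$ of $\cO_t$.
This defines $\int_{[t]}\Phi\,g\,dx$ for every $g$ regular at $t$. The rules $(f_1f_2)^z=f_1^zf_2^z$ and
$f^{z+z'}=f^zf^{z'}$ are valid inside an integrand, and $\lambda^z=\lambda^{\ip z}$ for a constant $\lambda\neq0$.

\begin{rem}
The equations $\bar\omega_i(t)=0$ are the Bethe ansatz equations of \cite{TV}. If all $f_j(t)\neq0$, then
\[
\int_{[t]}\Phi\,g\,dx=(-1)^n\prod_jf_j(t)^{\ip{z_j}}\cdot
\Big(\prod_{i=1}^n\Big(\der_i+\der_ih+\sum_jz_j\frac{\der_if_j}{f_j}\Big)^{p-1}g\Big)(t).
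\]
The last factor is the hypergeometric integral of \cite{TV}. It depends only on the images of the exponents in $\K$.
Thus the splitting into integer and fractional parts is just a choice of normalization.
\end{rem}

\subsection{Change of variables}
The following lemma expresses the invariance of the Cartier operator.

\begin{lem}\label{lem change}
Let $x=\varphi(y)$ be a rational map, regular at $s\in\K^n$, with $\varphi(s)=t$. Let $J$ be its Jacobian determinant,
taken with either sign, and assume that $J(s)\neq0$. Then for $G\in\cO_t$,
\[
\int_{[t]}G\,dx=J(s)^{-p}\int_{[s]}G(\varphi(y))\,J(y)\,dy .
\]
\end{lem}

\begin{proof}
The sign of $J$ cancels since $p$ is odd. The map $\varphi$ induces an isomorphism $\cO_t\to\cO_s$ commuting with $d$.
Both sides vanish if the form $G\,dx$ is exact, so it suffices to take $G=\prod_i(x_i-t_i)^{p-1}$.
This element has the top degree $n(p-1)$, so only the linear part of $\varphi$ matters.
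The group $GL_n$ acts on the line of elements of top degree by a polynomial character of degree $n(p-1)$, that is, by $\det^{p-1}$.
Hence both sides equal $1$.
\end{proof}

By the uniqueness in Lemma \ref{lem E}, such a substitution may be performed in an integrand factor by factor.

\subsection{Gamma integral}

\begin{lem}\label{lem gamma}
If $\bar z\neq0$, then $\bar z$ is the critical point of $x^z\exp(-x)$, and
\[
\int_{[\bar z]}x^z\exp(-x)\,dx=-\,z!\,.
\]
\end{lem}

\begin{proof}
By the Stokes formula and \eqref{shift}, both sides are multiplied by $z+1\neq0$ when $z$ is replaced by $z+1$.
So we may assume that $\ip z=-1$. Let $\{z\}=s^p$, so that $\bar z=-s(1-s^{p-1})$. By \eqref{nabla} and the binomial theorem, the
integral equals
\[
-\sum_{k=0}^{p-1}(s^p-1)\cdots(s^p-k)\,\bar z^{\,-1-k}=\bar z^{\,-p}L_{p-1}^{(s^p)}(\bar z).
\]
By Lemma \ref{lem AM} with $i=p-j$, this is
$\bar z^{\,-p}(1-s^{p-1})^p\prod_j(1-s/j)^{-j}=-s^{-p}\prod_j(1-s/j)^{-j}=-z!$.
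\end{proof}

\section{$n$-Dimensional Selberg integral}\label{sec4}

\subsection{$n$-Dimensional integral formulas}
The critical points of the integrand \eqref{Phi} are the solutions of the equations
\begin{equation}\label{BAE}
\frac{\bar a}{t_i}+\frac{\bar b}{t_i-1}+\sum_{j\neq i}\frac{2\bar c}{t_i-t_j}=0,\qquad i=1,\dots,n .
\end{equation}
If one of $a,b,c$ is a nonnegative integer, then the corresponding terms are absent and their denominators may vanish.
For a critical point $t$ denote
\[
S_n(a,b,c;t)=\int_{[t]}\Phi_n(x;a,b,c)\,dx,\qquad
S_{k,n}(a,b,c;t)=\int_{[t]}e_k(x)\,\Phi_n(x;a,b,c)\,dx .
\]
Define $P_n(a,b,c)$ by \eqref{Pn} with the factorials \eqref{fact}. We set $S_0=P_0=1$.

\begin{thm}\label{main}
Let $(a,b,c)$ be a reduced triple of exponents, not all three of which are integers.
Let $n\geq1$ and let $t$ be any critical point of $\Phi_n(x;a,b,c)$. Then
\begin{multline}\label{mainS}
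\int_{[t]}\prod_{1\leq i<j\leq n}(x_i-x_j)^{2c}\prod_{i=1}^nx_i^a(1-x_i)^b\,dx\\
=\frac{(-1)^n}{(1-\{c\}^{p-1})^{\ip{n/p}}}\prod_{j=1}^n\frac{(jc)!}{c!}\,
\frac{(a+(j-1)c)!\,(b+(j-1)c)!}{(a+b+(n+j-2)c+1-p)!}\,.
\end{multline}
Also, for $k=1,\dots,n$,
\begin{equation}\label{mainA}
S_{k,n}(a,b,c;t)=\binom nk\prod_{j=1}^k\frac{a+(n-j)c+1}{a+b+(2n-j-1)c+2}\ S_n(a,b,c;t),
\end{equation}
whenever the denominators in \eqref{mainA} are nonzero in $\K$.
\end{thm}

The proof is given in Sections \ref{sec aux}--\ref{sec small} and \ref{sec5}.

\begin{rem}
Let $c$ be non-integer. Then the factorials in the numerator of \eqref{mainS} are finite and nonzero.
The integral vanishes if and only if $\ip a+\ip b<p-1$ and $a+b+(n+j-2)c$ is an integer for some $1\leq j\leq n$.
\end{rem}

\begin{rem}
For $n<p$ and generic exponents there is one critical point up to permutations, see Lemma \ref{lem generic}.
For every $n\geq p$ there are exponents with non-integer $c$ for which critical points exist, see Section \ref{sec crit}.
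\end{rem}

\begin{example}
Let $n$ be a power of $p$, and let $t_1,\dots,t_n$ be the elements of the field $\F_n\subset\K$. Let $a=p-1$, $b=0$,
$\ip c=0$, $\bar c\neq0$. Then $t$ is a critical point, and by Lemma \ref{lem period} formula \eqref{mainS} becomes
\[
\int_{[t]}\prod_{i<j}(x_i-x_j)^{2c}\prod_ix_i^{p-1}\,dx=\prod_{j=1}^{p-1}\Big(1-\frac cj\Big)^{(j-1)n/p}.
\]
For $n=p=3$ the value is $1+c$.
\end{example}

\subsection{Auxiliary lemmas}\label{sec aux}
In this subsection $\bar c\neq0$. Denote
\[
q_j=a+b+(n+j-1)c,\qquad j\geq0 .
\]
Call $t\in\K^n$ {\it regular} if its coordinates are distinct and different from $0,1$.
We use Stieltjes' description of critical points, see \cite[Section 6.7]{Sz}.
Let $t$ be regular and $Y(u)=\prod_i(u-t_i)$. Then $Y''(t_i)/Y'(t_i)=\sum_{j\neq i}2/(t_i-t_j)$.
Hence $t$ is critical if and only if $Y$ divides the left-hand side of the equation
\begin{equation}\label{ODE}
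\bar c\,u(u-1)Y''+\big(\bar a(u-1)+\bar bu\big)Y'=n\bar q_0\,Y .
\end{equation}
By comparing leading coefficients, this happens if and only if \eqref{ODE} holds.
The substitution $u\mapsto1-u$ in \eqref{ODE} interchanges $a$ and $b$. A polynomial $\sum_j\eta_ju^j$ of any degree solves \eqref{ODE}
if and only if
\begin{equation}\label{rec}
(j+1)(\bar a+j\bar c)\,\eta_{j+1}=(j-n)\,\bar q_j\,\eta_j,\qquad j\geq0 .
\end{equation}
Let $V$ be the space of polynomial solutions of \eqref{ODE} of degree less than $p$.

\begin{lem}\label{lem V}
A nonzero element of $V$ has no multiple roots other than $0$ and $1$. Hence $\dim V\leq2$.
\end{lem}

\begin{proof}
By \eqref{ODE}, the multiplicity $r$ of a root different from $0,1$ satisfies $r(r-1)\equiv0\pmod p$.
So an element of $V$ is determined by its value and its derivative at one such point.
\end{proof}

\begin{lem}\label{lem generic}
Let $n<p$. Every monic solution $Y$ of \eqref{ODE} of degree $n$ satisfies
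\begin{equation}\label{Y0}
\prod_{j=0}^{n-1}(\bar a+j\bar c)=(-1)^nY(0)\prod_{j=0}^{n-1}\bar q_j .
\end{equation}
If $\bar a+j\bar c$, $\bar b+j\bar c$, $\bar q_j$ are nonzero for $0\leq j<n$, then a regular critical point exists and is
unique up to permutations.
\end{lem}

\begin{proof}
Formula \eqref{Y0} follows from \eqref{rec} for $j=0,\dots,n-1$. Under the stated assumptions, \eqref{rec} determines
a unique monic solution of degree $n$. It does not vanish at $0,1$ by \eqref{Y0} and symmetry, and its roots are simple by
Lemma \ref{lem V}.
\end{proof}

\subsection{Aomoto recursion}
The next lemma is a symmetrized form of the recursion of \cite{Ao}, which was applied to $\F_p$-integrals in \cite{RV1}.

\begin{lem}\label{lem Ao}
For any exponents, any critical point, and $k=1,\dots,n$, we have
\[
k\,\big(a+b+(2n-k-1)c+2\big)\,S_{k,n}=(n-k+1)\,\big(a+(n-k)c+1\big)\,S_{k-1,n}\,.
\]
In particular, formula \eqref{mainA} holds for $k<p$.
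\end{lem}

\begin{proof}
Let $g_i=x_i(1-x_i)\,\der_ie_k$. Then $\sum_i\der_i(g_i\Phi_n)$ equals $\Phi_n$ multiplied by
\[
\sum_i\big(a+1-(a+b+2)x_i\big)\der_ie_k+2c\sum_{i<j}\frac{g_i-g_j}{x_i-x_j}\,.
\]
The first sum is $(a+1)(n-k+1)e_{k-1}-(a+b+2)ke_k$. In the second sum,
\[
\frac{g_i-g_j}{x_i-x_j}=(1-x_i-x_j)\,\hat e_{k-1}-x_ix_j\,\hat e_{k-2},
\]
where the hat means that $x_i,x_j$ are omitted. The sum of these terms over $i<j$ is
$\binom{n-k+1}2e_{k-1}-\big(k(n-k)+\binom k2\big)e_k$. Now apply the Stokes formula.
\end{proof}

\subsection{Anderson recursion}
In the next proposition the triple $(a,b,c)$ need not be reduced.

\begin{prop}\label{prop An}
Let $n<p$ and $\bar c\,\bar q_0\cdots\bar q_{n-1}\neq0$. Then $S_n(a,b,c;t)=P_n(a,b,c)$ for every regular critical point $t$.
\end{prop}

\begin{proof}
Let $Y=\prod_i(u-t_i)$ and $Q=Y'/n=\prod_{j=1}^{n-1}(u-t'_j)$. Equation \eqref{ODE} can be written as
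\begin{equation}\label{frac}
\frac{\bar q_0\,Y}{u(u-1)Q}=\frac{\bar a}u+\frac{\bar b}{u-1}+\bar c\,\frac{Q'}Q\,.
\end{equation}
The fraction on the left is in lowest terms, and the right-hand side has only simple poles.
Hence $t'$ is regular and $\bar a,\bar b\neq0$. Differentiating \eqref{ODE} shows that $t'$ is a critical point of
$\Phi_{n-1}(y;a+c,b+c,c)$.

Following \cite{An2}, we take the variables $x_1,\dots,x_n$, $y_1,\dots,y_{n-1}$, $\rho,\sigma$, and define
$w_1,\dots,w_n$ and $v_0,\dots,v_n$ by
\[
\rho\,\frac{\prod_j(u-y_j)}{\prod_i(u-x_i)}=\sum_{i=1}^n\frac{w_i}{u-x_i}\,,\qquad
\frac{\sigma\prod_i(u-x_i)}{u(u-1)\prod_j(u-y_j)}=\frac{v_0}u+\frac{v_n}{u-1}+\sum_{j=1}^{n-1}\frac{v_j}{u-y_j}\,.
\]
Let $s$ be the point $(x,y,\rho,\sigma)=(t,t',n\bar c,\bar q_0)$. By the definition of $Q$ and by \eqref{frac}, at $s$ we have
\[
w_1=\dots=w_n=v_1=\dots=v_{n-1}=\bar c,\qquad v_0=\bar a,\qquad v_n=\bar b .
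\]
Denote $R=(-1)^{\binom n2}\prod_{i,j}(x_i-y_j)$. Taking residues we get $\sum_{i=1}^nw_i=\rho$, $\sum_{j=0}^nv_j=\sigma$, and
\begin{gather*}
v_0=\sigma\,\frac{\prod_ix_i}{\prod_jy_j}\,,\qquad v_n=\sigma\,\frac{\prod_i(1-x_i)}{\prod_j(1-y_j)}\,,\\
\prod_{i=1}^nw_i=\frac{\rho^nR}{\Delta(x)^2}\,,\qquad
\prod_{j=1}^{n-1}v_j=\frac{\sigma^{n-1}R}{\Delta(y)^2\prod_jy_j(1-y_j)}\,.
\end{gather*}
The Jacobians of $(x,w,\sigma)$ and of $(y,v,\rho)$ with respect to $(x,y,\rho,\sigma)$ are, up to sign,
\[
J_1=\frac{\rho^{n-1}\Delta(y)}{\Delta(x)}\,,\qquad J_2=\frac{\sigma^n\Delta(x)}{\Delta(y)\prod_jy_j(1-y_j)}\,.
\]
To see this, pass from the roots of a numerator to its coefficients, and then to its values at the poles;
each step gives a Vandermonde determinant. These formulas imply
\[
\frac{\sigma J_1}{w_1\cdots w_n}=\frac{J_2}{\rho\,v_1\cdots v_{n-1}}\,,\qquad \frac{J_2(s)}{J_1(s)}=n\bar q_0\neq0,
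\]
and the following equality of integrands at $s$:
\begin{multline*}
\Phi_n(x;a,b,c)\ \sigma^{q_0+1}\prod_{i=1}^nw_i^{c-1}\ \exp\Big(-\sigma-\sum_{i=1}^nw_i\Big)\,J_1\\
=\Phi_{n-1}(y;a+c,b+c,c)\ \rho^{nc-1}v_0^av_n^b\prod_{j=1}^{n-1}v_j^{c-1}\ \exp\Big(-\rho-\sum_{j=0}^nv_j\Big)\,J_2 .
\end{multline*}
Integrate over $[s]$, using the coordinates $(x,w,\sigma)$ on the left and $(y,v,\rho)$ on the right.
Lemmas \ref{lem change} and \ref{lem gamma} give
\begin{multline*}
(-1)^{n+1}J_1(s)^p\,(q_0+1)!\,\big((c-1)!\big)^n\,S_n(a,b,c;t)\\
=(-1)^{n+2}J_2(s)^p\,(nc-1)!\,a!\,b!\,\big((c-1)!\big)^{n-1}\,S_{n-1}(a+c,b+c,c;t').
\end{multline*}
By \eqref{shift} and $n^p=n$, this means that
\[
S_n(a,b,c;t)=-\frac{(nc)!}{c!}\,\frac{a!\,b!}{(q_0+1-p)!}\ S_{n-1}(a+c,b+c,c;t').
\]
The products $P_n$ satisfy the same recursion. The passage from $(n,a,b)$ to $(n-1,a+c,b+c)$ replaces $q_j$ by $q_{j+1}$,
so the proposition follows by induction.
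\end{proof}

\subsection{Proof of Theorem \ref{main} for integer $c$}
Here at least one of $\bar a,\bar b$ is nonzero. So \eqref{BAE} forces $\bar a,\bar b,\bar a+\bar b$ to be nonzero
and $t_i=\bar a/(\bar a+\bar b)$ for all $i$. The integrand $\Phi_1$ does not depend on $c$. Hence Proposition \ref{prop An}
for $n=1$ gives, for integers $r\geq0$,
\[
\int_{[t_1]}x^{a+r}(1-x)^b\,dx=-\frac{a!\,b!}{(a+b+1-p)!}\cdot\frac{(a+1)_r}{(a+b+2)_r}\,.
\]
For $0\leq k\leq n$ write $e_k(x)\Delta(x)^{2c}=\sum_rC_rx^r$ with $C_r\in\Z$. Then
\[
S_{k,n}=\Big(-\frac{a!\,b!}{(a+b+1-p)!}\Big)^n\sum_rC_r\prod_{i=1}^n\frac{(a+1)_{r_i}}{(a+b+2)_{r_i}}\,.
\]
For real $a,b>0$ the last sum is the integral of $e_k\Phi_n$ over $[0,1]^n$ divided by the $n$-th power of Euler's beta integral.
By \eqref{clS} and Aomoto's formula \cite{Ao}, see \cite[Chapter 8]{AAR}, it equals
\[
\binom nk\prod_{j=1}^k\frac{a+(n-j)c+1}{a+b+(2n-j-1)c+2}\ \prod_{j=1}^n\frac{(jc)!}{c!}\,
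\frac{(a+1)_{(j-1)c}\,(b+1)_{(j-1)c}}{(a+b+2)_{(n+j-2)c}}\,.
\]
This equality is an identity in the ring obtained from the polynomial ring $\Z[a,b]$ by inverting all $a+b+i$, $i\in\Z$.
It can be specialized to our $a,b$, since $a+b\notin\F_p$. This proves \eqref{mainS} and \eqref{mainA}. \qed

\subsection{Proof of Theorem \ref{main} for $n<p$}\label{sec small}
From now on $c$ is not an integer, so that $\ip c=0$ and $\bar c\neq0$.

First we note that, for any $n$, it suffices to consider regular critical points. The coordinates of $t$ are distinct.
Suppose that one of them is $0$, so that $\{a\}=0$. If $\{b\}\neq0$, then no coordinate is $1$, and dilations with center $1$ preserve
\eqref{BAE}. If $\{b\}=0$, then translations preserve \eqref{BAE}. In both cases $t$ lies on an irreducible curve of critical
points whose general point is regular. The case of a coordinate equal to $1$ is symmetric.
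By \eqref{nabla} the integrals are regular functions on that curve, so the theorem extends from its general point to $t$.

Let $n<p$. By Lemma \ref{lem Ao} we only need to prove \eqref{mainS}. Fix the integer parts of $a,b,c$ and vary
their fractional parts $\alpha^p,\beta^p,\gamma^p$. Let $\mathcal X$ be the set of $(t,\alpha,\beta,\gamma)\in\K^{n+3}$ such that
$\gamma\notin\F_p$ and $t$ is a regular critical point. It is defined by $n$ equations in an open subset of $\K^{n+3}$,
so each of its components has dimension at least $3$.

Consider the subset of $\mathcal X$ on which $\bar q_0\cdots\bar q_{n-1}=0$. There $\bar a\in\F_p\,\bar c$ by \eqref{Y0}, and then
also $\bar b\in\F_p\,\bar c$. So for each $\gamma$ there are finitely many possible $(\alpha,\beta)$.
For each of them, the points $t$ form a set of dimension at most $1$ by Lemma \ref{lem V}.
Thus the subset has dimension at most $2$, and its complement is dense in $\mathcal X$.
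On the complement $S_n=P_n$ by Proposition \ref{prop An}.

The function $S_n$ is regular on $\mathcal X$ by \eqref{nabla}. The rational function $P_n$ of $\alpha,\beta,\gamma$ is regular at a reduced
triple. Indeed, no argument of a factorial in \eqref{Pn} has its fractional part in $\F_p^\times$, the integer parts in the numerator are
nonnegative, and those in the denominator are less than $p$. Hence $S_n=P_n$ for a reduced triple as well. \qed

\section{Selberg integral of dimension $n\geq p$}\label{sec5}

In this section $n\geq p$, the triple $(a,b,c)$ is reduced, $c$ is not an integer, and $\theta=1-c^{\,p-1}$.

\subsection{Critical points}\label{sec crit}
Equation \eqref{ODE} depends only on $n$ modulo $p$. For $N\geq0$ with $N\equiv n\pmod p$, let $V_N$ be the space of its polynomial
solutions of degree at most $N$. Let $Z_N\subset V_N$ be the set of monic solutions of degree $N$ whose roots are simple and
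different from $0,1$. This is the set of regular critical points of $\Phi_N$ up to permutations. We view it as an open subset of
the projective space $\PP(V_N)$. For the relation between critical points and two-dimensional spaces of polynomials,
compare \cite{ScV,V1}.

\begin{lem}\label{lem Z}
The set $Z_n$ is nonempty if and only if $\dim V=2$. In that case the following statements hold.
\begin{enumerate}
\item[(i)] There are integers $0\leq m_1,m_2\leq p-2$ such that $\{a\}=-m_1c$ and $\{b\}=-m_2c$. The orders of vanishing of the
nonzero elements of $V$ are $0,m_1+1$ at $u=0$, are $0,m_2+1$ at $u=1$, and are $0,1$ at any other point.
\item[(ii)] The space of all polynomial solutions is $\K[u^p]\otimes V$. A solution with a multiple root $z\neq0,1$ is divisible by $(u-z)^p$.
\item[(iii)] All the sets $Z_N$ are nonempty.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients of \eqref{rec} are $p$-periodic in $j$, and its left-hand side vanishes for $j\equiv-1\pmod p$.
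Hence, whatever $\dim V$ is, a polynomial $\sum_ru^{pr}Y_r$ with $\deg Y_r<p$ is a solution if and only if all $Y_r\in V$.
If $\dim V\leq1$, then a solution of degree $n\geq p$ is divisible by a nonconstant polynomial in $u^p$, and $Z_n$ is empty.

Let $\dim V=2$. At every point the nonzero elements of $V$ have exactly two orders of vanishing.
By \eqref{rec}, a positive order $m_1+1<p$ at $u=0$ satisfies $\bar a+m_1\bar c=0$, so there is only one such order.
Since the triple is reduced, $\{a\}+m_1c=0$. Symmetry and Lemma \ref{lem V} give the rest of (i).
Any solution can be written as $\sum_r(u-z)^{pr}Y_r$ with $Y_r\in V$. If $z\neq0,1$ is a multiple root, then $Y_0=0$. This proves (ii).

The nonzero elements of $V$ have two degrees $\delta_1<\delta_2$. By \eqref{rec} both satisfy $(\delta-n)\bar q_\delta=0$,
so one of them is congruent to $n$. Hence $V_N$ contains a polynomial of degree $N$.
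Take an element of $V$ that does not vanish at $0$, and delete its terms of degree greater than $m_1$.
By \eqref{rec} the result $Y_*$ is a solution. It has degree $\delta_1$, because $V$ also contains a nonzero multiple of $u^{m_1+1}$.
So the solution of lowest degree does not vanish at $0$ and, by symmetry, does not vanish at $1$.
As $Y_*\in V_N$, a general element of $V_N$ has degree $N$ and does not vanish at $0,1$.
It is not divisible by any $(u-z)^p$. This is clear for $N<p$, and for $N\geq p$ it follows from $\dim V_N=\dim V_{N-p}+2$.
Now (iii) follows from (ii).
\end{proof}

\begin{example}
Let $\{a\}=-m_1c$, $\{b\}=-m_2c$ with $m_1,m_2\geq0$ and $m_1+m_2\leq p-2$. Let $n$ be congruent to $0$ or to $m_1+m_2+1$.
Then $V$ is spanned by $1$ and a primitive of $u^{m_1}(1-u)^{m_2}$. Every $n\geq p$ occurs in this way.
\end{example}

In the rest of this section we assume that $\dim V=2$. Then
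\[
\Phi_N=\Psi_N^c\prod_{i=1}^Nx_i^{\ip a}(1-x_i)^{\ip b},\qquad\text{where}\qquad
\Psi_N=\Delta(x)^2\prod_{i=1}^Nx_i^{-m_1}(1-x_i)^{-m_2}.
\]
For a symmetric polynomial $g(x_1,\dots,x_N)$ and $Y=\prod_i(u-t_i)\in Z_N$ denote
\[
F_N(g;Y)=\int_{[t]}\Psi_N^c\,g\,dx .
\]

\subsection{Integral of a resultant}
In this subsection $e_1,\dots,e_p$ are the elementary symmetric polynomials in $x_1,\dots,x_p$, regarded as independent variables. Let
\[
C(u)=\prod_{i=1}^p(u-x_i),\qquad U(u)=\sum_{i=0}^{p-1}U_iu^i,\qquad \cN(e,U)=\prod_{i=1}^pU(x_i).
\]
For $X_0\in\K$ let $s$ be the point $e=(0,\dots,0,X_0)$, $U(u)=1$. There $C=u^p-X_0$.
At $s$ we have $\cN=1$ and $d\cN=\sum_j(x_1^j+\dots+x_p^j)\,dU_j=0$. Hence $s$ is a critical point of $\cN^{c-1}$.

\begin{lem}\label{lem res}
For every polynomial $G(e_1,\dots,e_p)$ we have
\[
\int_{[s]}\cN^{c-1}G\,de\,dU=\theta^{p-1}\int_{[X_0]}G(0,\dots,0,X)\,dX .
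\]
\end{lem}

\begin{proof}
Let $D$ be the coefficient of $(U_0-1)^{p-1}U_1^{p-1}\cdots U_{p-1}^{p-1}$ in $\cN^{c-1}\in\cO_s$.
It is an element of $\K[e]/(e_1^p,\dots,e_{p-1}^p,(e_p-X_0)^p)$. We need to show that $D=\theta^{p-1}(e_1\cdots e_{p-1})^{p-1}$.

Multiplication by $u^j$ modulo $C$ is a linear operator on the space of polynomials $U$. Its trace is $\pi_j=x_1^j+\dots+x_p^j$.
The corresponding linear vector field $\xi_j$ has divergence $\pi_j$ and satisfies $\xi_j\cN=\pi_j\cN$.
So the divergence of $\cN^{c-1}\xi_j$ is $c\,\pi_j\,\cN^{c-1}$. The Stokes formula in the variables $U_i$ gives $\pi_jD=0$.
By Newton's identities, $e_jD=0$ for $j=1,\dots,p-1$. Hence $D$ is divisible by $(e_1\cdots e_{p-1})^{p-1}$.

The restriction of $\cN$, and therefore of $\cN^c$, to $U(u)=1$ equals $1$. Hence $D$ is the image of the polynomial
\[
-\prod_{i=0}^{p-1}\Big(\frac{\der}{\der U_i}+\frac c\cN\frac{\der\cN}{\der U_i}\Big)^{p-1}\cN^{-1}\,\Big|_{U(u)=1}\ \in\K[e],
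\]
which does not depend on $X_0$. Give $e_i$ the weight $i$ and $U_i$ the weight $-i$. Then $\cN$ has weight $0$, and this
polynomial is homogeneous of the same weight as $(e_1\cdots e_{p-1})^{p-1}$. Consequently
$D=D_0\,(e_1\cdots e_{p-1})^{p-1}$, with a constant $D_0$ independent of $X_0$.

To find $D_0$, take $X_0=0$, restrict $\cN^{c-1}$ to $e_p=0$, and integrate over the remaining variables.
Write $C=uA$ and $U=U_0B$, where $A$ is monic of degree $p-1$ and $B(0)=1$. Then $\cN=U_0^p\prod_{A(x)=0}B(x)$.
Here $U_0^p=1$ in $\cO_s$, the Jacobian of the substitution is $U_0^{p-1}$, and $\int_{[1]}U_0^{p-1}dU_0=1$. Thus
\[
D_0=\int_{[A=u^{p-1},\,B=1]}\Big(\prod_{A(x)=0}B(x)\Big)^{c-1}dA\,dB .
\]
We use the Szeg\H o recursion \cite[Section 11.4]{Sz} as a change of variables, as is done for circular ensembles in \cite{KN}.
Let $A_0=B_0=1$ and
\[
A_j=uA_{j-1}+\alpha_jB_{j-1},\qquad B_j=\beta_j\,uA_{j-1}+B_{j-1},\qquad j=1,\dots,p-1 .
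\]
Put $A=A_{p-1}$, $B=B_{p-1}$. The origin $\alpha=\beta=0$ is mapped to $A=u^{p-1}$, $B=1$.

The product $\prod_{A_j(x)=0}B_j(x)$ is the resultant of $A_j,B_j$ regarded as binary forms of degree $j$.
This pair is obtained from $(uA_{j-1},B_{j-1})$ by a matrix of determinant $1-\alpha_j\beta_j$, and $B_{j-1}(0)=1$.
So the $j$-th step multiplies the resultant by $(1-\alpha_j\beta_j)^j$.
The constant term of $A_j$ is $\alpha_j$, the coefficient of $u^j$ in $B_j$ is $\beta_j$, and the coefficients of
$u,\dots,u^{j-1}$ are transformed by the same matrix. So the Jacobian of the $j$-th step is $\pm(1-\alpha_j\beta_j)^{j-1}$.
By Lemma \ref{lem change},
\[
D_0=\prod_{j=1}^{p-1}\int_{[(0,0)]}(1-\alpha\beta)^{jc-1}\,d\alpha\,d\beta .
\]
In $\cO_{(0,0)}$ we have $(1-\alpha\beta)^z=\sum_{i<p}\binom zi(-\alpha\beta)^i$. Indeed, the sum satisfies the required differential
equation because $(\alpha\beta)^{p-1}d(\alpha\beta)=0$. So the $j$-th integral is $\binom{jc-1}{p-1}=1-(jc)^{p-1}=\theta$.
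\end{proof}

\subsection{Collision of $p$ points}
Let $g(x_1,\dots,x_n)$ be a symmetric polynomial of degree at most $2p-2$ in each variable, and let $\tilde x=(x_{p+1},\dots,x_n)$.
Then $g(y,\dots,y,\tilde x)$ is a polynomial in $X=y^p$ and $\tilde x$, of degree at most $2p-2$ in $X$.
Denote by $g^\flat(\tilde x)$ the coefficient of $X^{p-1}$ in it.

\begin{lem}\label{lem coll}
Let $\tilde Y\in Z_{n-p}$ and $z\in\K$ be such that $z(1-z)\tilde Y(z)\neq0$. There is $W\in V$ with the following properties.
The polynomial $Y_\tau=(u-z)^p\,\tilde Y+\tau W$ is a point of $Z_n$ over $\K((\tau))$, we have $F_n(g;Y_\tau)\in\K[[\tau]]$, and
\[
F_n(g;Y_\tau)\big|_{\tau=0}=\frac1{\theta\,(c!)^p}\,F_{n-p}(g^\flat;\tilde Y).
\]
\end{lem}

\begin{proof}
Choose $W\in V$ with a simple zero at $z$. By \eqref{ODE}, the ratio of the Wronskian $W'\tilde Y-W\tilde Y'$ to
$u^{m_1}(1-u)^{m_2}$ has zero derivative. So it is constant modulo $(u-z)^p$, and the constant is nonzero. After rescaling $W$,
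\begin{equation}\label{Wr}
(W/\tilde Y)'\equiv u^{m_1}(1-u)^{m_2}\,\tilde Y^{-2}\pmod{(u-z)^p}.
\end{equation}
By Hensel's lemma $Y_\tau=C_\tau\tilde Y_\tau$, with monic factors in $\K[[\tau]][u]$ that reduce to $(u-z)^p$ and $\tilde Y$.
The roots $\tilde t(\tau)$ of $\tilde Y_\tau$ lie in $\K[[\tau]]$. We have $C_\tau=(u-z)^p+\tau C_1+\cdots$, where
$C_1\equiv W/\tilde Y$ modulo $(u-z)^p$. In particular $C'_\tau$ is divisible by $\tau$. Put
\[
H(u)=u^{m_1}(1-u)^{m_2}\prod_{j>p}(u-x_j)^{-2},
\]
and let $H_\tau$ be its value at $\tilde x=\tilde t(\tau)$. It is invertible modulo $C_\tau$.
Define $U_\tau\in\K[[\tau]][u]$ of degree less than $p$ by $H_\tau U_\tau\equiv C'_\tau/\tau\pmod{C_\tau}$.
By \eqref{Wr}, $U_\tau\equiv1\pmod\tau$. Hence $C'_\tau$ does not vanish at the roots of $C_\tau$, and $Y_\tau$ is a point of $Z_n$.

We now work over an algebraic closure of $\K((\tau))$. Let $t(\tau)$ be the list of roots of $Y_\tau$, beginning with those of $C_\tau$.
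By Lemma \ref{lem gamma},
\begin{equation}\label{withw}
\big(-(c-1)!\big)^p\,F_n(g;Y_\tau)=\int_{[(t(\tau),\bar c,\dots,\bar c)]}\Psi_n^c\,g\,\prod_{i=1}^pw_i^{c-1}\exp(-w_i)\,dx\,dw .
\end{equation}
With $C$ and $U$ as in the previous subsection, substitute
\[
w_i=\tau\bar c\,\frac{H(x_i)\,U(x_i)}{C'(x_i)}\,,\qquad i=1,\dots,p,
\]
and then replace $x_1,\dots,x_p$ by their elementary symmetric polynomials $e$. In the variables $(e,U,\tilde x)$
the critical point is $s_\tau=(C_\tau,U_\tau,\tilde t(\tau))$. Let $\Delta=\Delta(x_1,\dots,x_p)$. We have
\[
\prod_{i=1}^pw_i=\pm\frac{(\tau\bar c)^p\,\cN\prod_{i\leq p}H(x_i)}{\Delta^2}\,,\qquad
\Psi_n(x)=\frac{\Psi_{n-p}(\tilde x)\,\Delta^2}{\prod_{i\leq p}H(x_i)}\,.
\]
Hence $\Psi_n\prod_iw_i$ is a constant multiple of $\Psi_{n-p}\,\cN$. The $c$-th power of the constant is $1$, since $\ip c=0$.
Further,
\[
\det\frac{\der w}{\der U}=\pm\frac{(\tau\bar c)^p\prod_{i\leq p}H(x_i)}{\Delta}\,,\qquad
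\det\frac{\der(e_1,\dots,e_p)}{\der(x_1,\dots,x_p)}=\pm\Delta .
\]
The ratio of these determinants is $\pm\prod_iw_i/\cN$. Finally, $\sum_iw_i=\tau\bar c\,\ell$, where $\ell$ is the coefficient of
$u^{p-1}$ in the remainder of $HU$ modulo $C$. The function $\ell$ is rational in $(e,U,\tilde x)$, does not involve $\tau$, and is regular
at $s_0=((u-z)^p,1,\tilde t(0))$.

Apply Lemma \ref{lem change} to each of the two substitutions in \eqref{withw}. Since $-(c-1)!\,\bar c^{\,p}=\theta\,c!$, we obtain
\[
(\theta\,c!)^p\,F_n(g;Y_\tau)=\cN(s_\tau)^p\int_{[s_\tau]}\Psi_{n-p}^c\,\cN^{c-1}\exp(-\tau\bar c\,\ell)\,g\ de\,dU\,d\tilde x .
\]
The coordinates of $s_\tau$ lie in $\K[[\tau]]$, the functions $\Psi_{n-p}$ and $\cN$ are invertible at $s_0$, and $\cN(s_0)=1$.
By \eqref{nabla} the right-hand side lies in $\K[[\tau]]$, and its constant term is
$\int_{[s_0]}\Psi_{n-p}^c\,\cN^{c-1}g\,de\,dU\,d\tilde x$. By Lemma \ref{lem res} this equals $\theta^{p-1}F_{n-p}(g^\flat;\tilde Y)$.
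\end{proof}

\subsection{Independence of the critical point}

\begin{thm}\label{thm const}
Let $g(x_1,\dots,x_n)$ be a symmetric polynomial of degree at most $2p-2$ in each variable.
Then for all $Y\in Z_n$ and $\tilde Y\in Z_{n-p}$ we have
\[
F_n(g;Y)=\frac1{\theta\,(c!)^p}\,F_{n-p}(g^\flat;\tilde Y).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem coll} it suffices to show that $F=F_n(g;\,\cdot\,)$ is constant on $Z_n$.
We show that $F$ has no poles on $\PP(V_n)$. We may assume that $F\neq0$.

\smallskip\noindent
{\it Step 1. The order of $F$ along any prime divisor is divisible by $p$.}
By \eqref{nabla}, $F$ is the restriction of the symmetric rational function $f=(-1)^n\nabla_1^{p-1}\cdots\nabla_n^{p-1}g$, where
$\nabla_i=\der_i+c\,\der_i\Psi_n/\Psi_n$. In particular $F$ is regular on $Z_n$. At a regular critical point all $\der_i\Psi_n$ vanish.
Hence the functions $\nabla_i^p=(\bar c\,\der_i\Psi_n/\Psi_n)^p$ vanish there, so $\nabla_if$ vanishes, and so does $\der_if$.
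Simple roots are local coordinates on the space of monic polynomials. Therefore $dF=0$ on $Z_n$, and $F$ is the $p$-th power of a rational function.

\smallskip\noindent
{\it Step 2. The complement of $Z_n$.}
By Lemma \ref{lem Z}(ii), the complement of $Z_n$ in $\PP(V_n)$ is the union of
\[
L_0=\{Y(0)=0\},\qquad L_1=\{Y(1)=0\},\qquad L_\infty=\{\deg Y<n\},
\]
and the closure $\cR$ of the set of polynomials $(u-z)^p\,\tilde Y$ with $z\in\K$ and $0\neq\tilde Y\in V_{n-p}$.
The set $\cR$ is irreducible, and the points considered in Lemma \ref{lem coll} are dense in it.
For $\tilde Y\in Z_{n-p}$, each of the polynomials $u^p\tilde Y$, $(u-1)^p\tilde Y$, $\tilde Y$ lies on exactly one of
$L_0,L_1,L_\infty$. So these are three distinct hyperplanes. None of them contains $\cR$. Since $\cR$ is irreducible and
proper, none of them is contained in $\cR$.

If $F$ had a pole along $\cR$, then $1/F$ would be regular and equal to zero at a general point of $\cR$.
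This contradicts Lemma \ref{lem coll}.

\smallskip\noindent
{\it Step 3. The three hyperplanes.}
By Step 1 it suffices to show that the order of $F$ along each of them is at least $1-p$. The symmetry $u\mapsto1-u$ reduces
$L_1$ to $L_0$. Let $Y=\prod_i(u-t_i)$ be the generic point of $Z_n$. Let $\val$ be the valuation defined by $L_0$ or by $L_\infty$,
extended to the splitting field of $Y$.

By Step 2 and Lemma \ref{lem Z}, a general element of $L_0$ has degree $n$ and a root of multiplicity $l=m_1+1<p$ at $0$, and its other roots
are simple and different from $1$. Moreover, $\val Y(0)=1$. By the Newton polygon, $l$ of the roots $t_i$ have valuation $1/l$, and
their ratios to one of them reduce to the $l$ distinct $l$-th roots of unity. The other roots reduce to distinct elements different from $0,1$.

A general element of $L_\infty$ has degree $n-l$ with $0<l<p$, because every nonnegative integer congruent to $\delta_1$ or $\delta_2$
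is the degree of a solution. Its roots are simple and different from $0,1$. Here $\val Y(0)=-1$.
Applying the Newton polygon to $u^nY(1/u)/Y(0)$, we get the same description of the roots $t_i$, with $-1/l$ in place of $1/l$.

In both cases put $x_i=t_i(1+y_i)$. The above description shows that the polynomials
\[
\frac{x_i}{t_i}=1+y_i,\qquad \frac{1-x_i}{1-t_i}=1-\frac{t_iy_i}{1-t_i}\,,\qquad
\frac{x_i-x_j}{t_i-t_j}=1+\frac{t_iy_i-t_jy_j}{t_i-t_j}
\]
have coefficients of nonnegative valuation. Hence the operators $t_i\nabla_i$ preserve the ring of power series in $y$
with coefficients of nonnegative valuation. Let $\mu$ be the least valuation of a coefficient of $g$ as a polynomial in $y$.
By \eqref{nabla},
\[
\val F\geq\mu-(p-1)\val(t_1\cdots t_n).
\]
For $L_0$ we have $\mu\geq0$ and $\val(t_1\cdots t_n)=1$. For $L_\infty$ we have $\mu\geq-(2p-2)$, by the assumption on the degree of $g$, and
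$\val(t_1\cdots t_n)=-1$. In both cases $\val F\geq1-p$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $n\geq p$}
We use induction on $n$. By Section \ref{sec small} we may assume that $t$ is regular, so that $\dim V=2$.
Choose a regular critical point of $\Phi_{n-p}$, which exists by Lemma \ref{lem Z}, and take all $(n-p)$-dimensional integrals over it.
Denote
\[
a_0=\ip a,\qquad b_0=\ip b,\qquad I=-\frac{a_0!\,b_0!}{(a_0+b_0+1-p)!}\,,\qquad g_n=\prod_{i=1}^nx_i^{a_0}(1-x_i)^{b_0}.
\]
We have $g_n(y,\dots,y,\tilde x)=X^{a_0}(1-X)^{b_0}g_{n-p}(\tilde x)$. Hence $g_n^\flat=I\,g_{n-p}$ by \eqref{beta}, and
Theorem \ref{thm const} gives
\begin{equation}\label{Sstep}
S_n=\frac I{\theta\,(c!)^p}\,S_{n-p}\,.
\end{equation}
On the other hand, $pc=0$, $a=a_0-m_1c$ and $b=b_0-m_2c$ in the group of exponents.
So the $j$-th factor of \eqref{Pn} depends only on $j$ and $n$ modulo $p$, and
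\[
P_n=-\frac{P_{n-p}}{(c!)^p}\,\prod_{i=0}^{p-1}\frac{(ic)!\,(a_0+ic)!\,(b_0+ic)!}{(a_0+b_0+1-p+ic)!}=\frac I{(c!)^p}\,P_{n-p}\,.
\]
If $a_0+b_0\geq p-1$, then the last equality follows from Lemma \ref{lem period}, since the powers of $\theta$ cancel.
Otherwise both of its sides are zero. Comparison with \eqref{Sstep} proves \eqref{mainS}.

By Lemma \ref{lem Ao}, it remains to prove \eqref{mainA} for $k\geq p$. One of the denominators in \eqref{mainA} is then $a_0+b_0+2$.
It is nonzero in $\K$, so $a_0+b_0+1\leq2p-2$, and Theorem \ref{thm const} applies to $e_kg_n$. We have
$e_k(y,\dots,y,\tilde x)=e_k(\tilde x)+Xe_{k-p}(\tilde x)$. Using Lemma \ref{lem Ao} for the one-dimensional integral in $X$, we get
\[
S_{k,n}=\frac I{\theta\,(c!)^p}\Big(S_{k,n-p}+\frac{a_0+1}{a_0+b_0+2}\,S_{k-p,n-p}\Big),
\]
where $S_{k,n-p}=0$ for $k>n-p$. Let $\Pi_k$ be the product over $j$ in \eqref{mainA}. It does not change when $n$ is replaced by $n-p$.
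Since $\prod_{i=0}^{p-1}(r+ic)=r\theta$ for $r\in\F_p$, we have $\Pi_k=\frac{a_0+1}{a_0+b_0+2}\,\Pi_{k-p}$.
By the induction hypothesis and \eqref{Sstep},
\[
S_{k,n}=\Big(\binom{n-p}k+\binom{n-p}{k-p}\Big)\Pi_k\,S_n=\binom nk\Pi_k\,S_n .
\]
This completes the proof of Theorem \ref{main}. \qed

\section{$\F_p$-Selberg integral as a limit}\label{sec6}

Let $a,b,c$ be nonnegative integers satisfying \eqref{ineq}. We explain how \cite[Theorem 4.1]{RV1} follows from our formula.

Assume that $n<p$. We may assume that $c<p$: this follows from \eqref{ineq} for $n\geq2$, and $c$ plays no role for $n=1$.
Choose $\lambda,\mu\in\K$ with $\lambda,\mu,\lambda+\mu\notin\F_p$, and let $\phi(y)=-y^p-y^{p^2}-\cdots$.
Over an algebraic closure of $\K((\tau))$ consider the exponents
\[
a_\tau=(a,\phi(\lambda\tau)),\qquad b_\tau=(b,\phi(\mu\tau)),\qquad c_\tau=(c,\phi(\tau)).
\]
Then $\bar a_\tau=\lambda\tau$, $\bar b_\tau=\mu\tau$, $\bar c_\tau=\tau$. By Lemma \ref{lem generic} there is a regular critical point $t$,
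and $t\in\K^n$ because $\tau$ cancels from \eqref{rec}. By Proposition \ref{prop An},
\[
S_n(a_\tau,b_\tau,c_\tau;t)=P_n(a_\tau,b_\tau,c_\tau).
\]
By \eqref{nabla}, the left-hand side lies in $\K[[\tau]]$ and has constant term $\int_{[t]}\Phi_n(x;a,b,c)\,dx$.
By \eqref{ineq}, the polynomial $\Phi_n(x;a,b,c)$ has degree at most $2p-2$ in each variable, so this integral is the coefficient of
$x_1^{p-1}\cdots x_n^{p-1}$. Again by \eqref{ineq}, the arguments of the factorials in the denominator of \eqref{Pn} have integer parts in
$\{0,\dots,p-1\}$. So the constant term of the right-hand side is \eqref{Pn} with the usual factorials.
This is the $\F_p$-Selberg integral formula.

If $n\geq p$, then \eqref{ineq} leaves only two cases. Either $c=0$, and the formula is the $n$-th power of the formula for $n=1$; or
$n=p$ and $(a,b,c)=(0,0,1)$, and both sides are multiples of $p!$. The second formula of \cite[Theorem 4.1]{RV1} follows from the first by
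the Aomoto recursion.

\end{document}
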